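\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Wu}{\mathcal W}
\newcommand{\Cu}{\mathcal C}
\newcommand{\ch}{\mathsf c}
\newcommand{\one}{\mathsf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{h_{\mathrm{pot}}}
\newcommand{\vn}{\circledast}
\newcommand{\cn}{\boxtimes}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}

\title{The Critical Shortened Region of Multidimensional\\Spatially Coupled Codes over BMS Channels}
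\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how much shortening is needed to start decoding in a $d$-dimensional spatially coupled regular LDPC code on an arbitrary binary-input memoryless symmetric (BMS) channel. Let $\Delta$ be the potential gap and $W$ the side of the coupling window. If $W$ exceeds an explicit multiple of $\Delta^{-1/2}$, a shortened plate of thickness $W$ and side greater than $3W+4W\sqrt{d-1}/\Delta$ decodes every torus. Near the threshold and for $d\geq2$, this is optimal up to constants that depend only on the degrees: the smallest decoding hypercube has side $\Theta(\sqrt d\,W/\Delta)$, and the smallest decoding set of any shape has $W\cdot\Theta(\sqrt d\,W/\Delta)^{d-1}$ positions. We also find the exact critical radius. Suppose that $\Delta\to0$, that $W\Delta\to\infty$, and that the critical fixed point is unique, as it always is on the erasure channel. Then the critical dilation of a shortened Wulff shape is $(d-1+o(1))W/\Delta$, as classical nucleation theory predicts. The plate theorem extends to MacKay--Neal (MN) codes, so MN codes of degrees $(\ell,3,3)$ achieve capacity on BMS channels from a bounded region. Decoding from a bounded region was previously proved only for the erasure channel, without an effective bound on its size.
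\end{abstract}

\section{Introduction}\label{sec:intro}
Spatial coupling raises the sum-product threshold of an LDPC ensemble to its potential threshold, both on the binary erasure channel (BEC)~\cite{KRU2011,Yedla2014} and on general BMS channels~\cite{KRU2013,Kumar2014}. The decoder needs a place to start, and the variables shortened for this purpose cost rate. Ohashi, Kasai, and Takeuchi~\cite{MD2013} coupled codes along a $d$-dimensional torus and proposed to shorten only a hypercube. Kasai~\cite{KasaiBEC} recently proved that, on the BEC, a hypercube whose size does not depend on the torus suffices for threshold saturation.

That work leaves the extension to other channels open. Its sufficient sizes depend on advancement times for which no bound is given, and it compares the shortened region with a critical nucleus only as an analogy~\cite[Remark 4.4]{KasaiBEC}. We treat all BMS channels, give explicit sizes together with matching lower bounds, and prove the critical-nucleus formula.

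\subsection{Main results}\label{sec:main}
We use the ensemble of~\cite[Definition 2.1]{KasaiBEC}. An edge joins a variable at position $i$ to a check at position $i+Z$, where $Z$ is uniform on
\[
 K_w=\{-w,\ldots,w\}^d,\qquad w\geq1,\qquad W=2w+1.
\]
A shortened set $S$ \emph{decodes} $\Z^d$, or the torus $(\Z/L\Z)^d$, if sum-product density evolution converges to perfect information at every position. A set that decodes $\Z^d$ also decodes every torus, and there the message and posterior error probabilities vanish uniformly. The \emph{potential gap} $\Delta=\Delta(\ch)$ of a channel $\ch$ is the least potential of a nonzero uncoupled fixed point (Definition~\ref{def:system}). For odd $s$, define the plate
\[
 \Pi_s=\{i\in\Z^d:\ |i_1|\leq w,\ \ |i_l|\leq(s-1)/2\text{ for }2\leq l\leq d\}.
\]

\begin{theorem}[Decoding regular LDPC codes from a plate]\label{thm:main}
Let $d\geq1$, $d_c>d_v\geq3$, and $\kappa=[(d_v-1)(d_v-2)+(d_c-1)(d_c-2)]/12$. On every BMS channel with $\Delta>0$, the plate $\Pi_s$ decodes $\Z^d$ and every torus whenever
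\begin{equation}\label{eq:sufficient}
 W\geq\sqrt{\frac{2\kappa}{\Delta}},\qquad s>3W+\frac{4W\sqrt{d-1}}{\Delta}.
\end{equation}
In particular, a shortened hypercube of side $s$ decodes.
\end{theorem}

For a degraded channel family indexed by entropy $h$, the gap is positive at every $h$ below the potential threshold $\hp$. Near $\hp$ it has order $\hp-h$ (Lemma~\ref{lem:gap}). The channel enters~\eqref{eq:sufficient} only through $\Delta$, so one choice of $w$ and $s$ serves all channels with at least a given gap.

\begin{theorem}[Decoding MN codes from a plate]\label{thm:mn}
Consider the $(\ell,r,g)$ MN ensemble on a channel of capacity greater than $r/\ell$. Assume either that the channel is a BEC and $\ell>r\geq2$, $g\geq2$, or that it is any BMS channel and $r=g=3$, $\ell\geq4$. Then $\Delta>0$, and in every dimension $\Pi_s$ decodes under~\eqref{eq:sufficient}, with $\kappa$ from~\eqref{eq:mnkappa}. For every $\zeta>0$, some finite code with these $w$ and $s$ has transmitted rate at least $r/\ell-\zeta$ and sum-product bit-error probability at most $\zeta$.
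\end{theorem}

\begin{theorem}[Necessary size of a shortened set]\label{thm:converse}
For $d_c>d_v\geq3$ there is $c_0>0$, depending only on the degrees, with the following property. Let $d\geq2$ and $w\geq1$, and let the BMS channel have $0<\Delta\leq c_0$. Suppose that
\begin{enumerate}
\item[(a)] $|S|\leq W(c_0\sqrt d\,W/\Delta)^{d-1}$, or
\item[(b)] $S$ lies in a hypercube of side at most $c_0\sqrt d\,W/\Delta$.
\end{enumerate}
Then $S$ decodes neither $\Z^d$ nor any sufficiently large torus for the regular $(d_v,d_c)$ ensemble.
\end{theorem}

Let $s_{\min}$ be the least side of a hypercube that decodes $\Z^d$, and let $N_{\min}$ be the least cardinality of any set that does so. For $d\geq2$, $0<\Delta\leq c_0$, and $W^2\geq2\kappa/\Delta$, Theorems~\ref{thm:main} and~\ref{thm:converse} give
\[
 c_0\frac{\sqrt d\,W}{\Delta}\leq s_{\min}\leq5\frac{\sqrt d\,W}{\Delta},\qquad
 c_0\frac{\sqrt d\,W}{\Delta}\leq\Bigl(\frac{N_{\min}}W\Bigr)^{1/(d-1)}\leq5\frac{\sqrt d\,W}{\Delta}.
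\]
In a fixed dimension, the best hypercube therefore shortens more positions than necessary by a factor of order $1/\Delta$.

Call a channel $\ch_*$ \emph{simply critical} if $\Delta(\ch_*)=0$ and exactly one nonzero fixed point has potential zero. The BEC at its potential threshold is simply critical for all $d_c>d_v\geq3$ (Lemma~\ref{lem:gap}). Definition~\ref{def:wulff} assigns to such a channel a surface tension and its Wulff shape $\Wu\subset\R^d$, a convex body that depends only on $d$, the degrees, and $\ch_*$.

\begin{theorem}[Exact critical radius]\label{thm:sharp}
Fix $d\geq2$, $d_c>d_v\geq3$, and a simply critical channel $\ch_*$. Let $\ch_n\to\ch_*$ be channels upgraded with respect to $\ch_*$, with gaps $\Delta_n>0$. Let the widths satisfy $W_n\Delta_n\to\infty$, and put $T_n=\lceil W_n/\Delta_n\rceil$.
\begin{enumerate}
\item[(a)] If $0<\lambda<d-1$, then for large $n$ the set $\Z^d\cap\lambda T_n\Wu$ does not decode $\Z^d$.
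\item[(b)] If $\lambda>d-1$, then for large $n$ this set decodes $\Z^d$, and so does its slice $|i_1|\leq3W_n$.
\item[(c)] If $d=2$, the smallest decoding square satisfies $s_{\min}/T_n\to2\max\{t:(t,t)\in\Wu\}$.
\end{enumerate}
\end{theorem}

\subsection{An outline of the proof}\label{sec:outline}
Step 1 is common to both code families. Steps 2--4 concern regular LDPC codes, and Step 5 returns to MN codes.

\medskip\noindent\textbf{1. A moving average of the potential.}
We average the local potential of the limiting profile over a wide window. The window starts behind the plate, where the average is zero, and moves to infinity, where the average is the potential of an uncoupled fixed point. The total increase is $O(W^{-2}+\sqrt d\,W/s)$. If this is below $\Delta$, that fixed point is zero (Section~\ref{sec:plate}).

\medskip\noindent\textbf{2. Fixed points as minimizers.}
For regular codes, a dual potential defines an energy whose local minimizers are fixed points of density evolution (Section~\ref{sec:regular}).

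\medskip\noindent\textbf{3. An energy barrier.}
A decoded region gains energy in its volume and loses energy on its boundary. An isoperimetric inequality gives a barrier that a small shortened set cannot pay for. Minimization below the barrier produces a profile at which decoding stops (Section~\ref{sec:barrier}).

\medskip\noindent\textbf{4. The critical shape.}
Near a simply critical channel, the rescaled energy tends to surface energy minus volume. A minimizer with subcritical volume blocks decoding. A minimizer with supercritical volume can be slid across the lattice as an upper bound for the limiting profile, and this forces decoding (Section~\ref{sec:sharp}).

\medskip\noindent\textbf{5. MN codes.}
Known results on fixed-point potentials give $\Delta>0$, so Step 1 applies (Section~\ref{sec:mn}).

\subsection{Relation to previous work}\label{sec:related}
The closest earlier results are Theorems 1.1 and 1.2 of~\cite{KasaiBEC}. We go beyond them in three ways.
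\begin{enumerate}
\item Theorem~\ref{thm:transfer} (potential bound from a plate) allows density-valued messages and has explicit constants. It uses no contraction hypothesis or covering of directions.
\item Theorem~\ref{thm:converse} (necessary size) applies to shortened sets of every shape. It matches the upper bound in the gap, the width, and the dimension.
\item Theorem~\ref{thm:sharp} (exact critical radius) identifies the interfacial cost and the bulk gain of nucleation theory with quantities defined by the code potential.
\end{enumerate}

Step 1 is a weighted multidimensional form of the shift argument of~\cite{Yedla2014,Kumar2014}, the spatial integration of~\cite{Waves2015}, and the endpoint identity of~\cite[Lemma 3.1]{KasaiBEC}. The transverse weight is suggested by the classical obstruction to graphs of prescribed mean curvature~\cite{Giusti1978}. The descent direction in Step 2 is used for uncoupled potentials in~\cite{Kumar2014,KasaiBMS}. The size of the starting region in one-dimensional mean-field chains is studied in~\cite{Caltagirone2014}.

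Our isoperimetric estimate combines Nash's Fourier argument~\cite{Nash1958} with subadditivity, which is used in a similar way in~\cite{KO2012}. Alberti and Bellettini~\cite{AB1998} obtained surface-energy limits for scalar nonlocal models. Our energy has a different form, and we prove its limit by the blow-up method of~\cite{FM1993}. Deriving local minimizers from such a limit follows~\cite{KS1989}. Comparison with localized profiles and the sliding method come from~\cite{AW1978,BN1991}. Positivity of the MN potential is taken from~\cite{KasaiBEC,KasaiBMS}; the latter paper proves BMS capacity achievement for one-dimensional chains.

\section{Preliminaries and an explicit sufficient condition}\label{sec:prelim}
Let $\X$ be the convex set of symmetric probability distributions of a log-likelihood ratio $\alpha$. Write $0$ for the perfect message, $\one$ for the erased message, and $\vn,\cn$ for the variable and check convolutions. The relation $x\preceq x'$ means that $x'$ is degraded with respect to $x$. For $k\geq1$, define
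\[
 x_k=\int\bigl(1-\tanh^{2k}(\alpha/2)\bigr)\,x(d\alpha),\qquad
 \gamma_k=\frac1{2k(2k-1)\ln2},\qquad\sum_k\gamma_k=1.
\]
We call the numbers $x_k$ the coordinates of $x$. They extend linearly to differences of densities, as does the pairing $\ip xy=\sum_k\gamma_kx_ky_k$. Put $\norm x_1=\sum_k\gamma_k|x_k|$ and $\norm x_2=\ip xx^{1/2}$.

We use the following standard facts~\cite[Section II]{Kumar2014}, \cite[Chapter 4]{RU2008}. The set $\X$ is compact in the metric $\norm{x-x'}_1$. The order is closed, its extremes are $0$ and $\one$, and monotone sequences converge. Mixtures and both convolutions are continuous and preserve order. If $x\preceq x'$, then $x_k\leq x'_k$ for all $k$. The entropy $H$ and the convolutions satisfy
\begin{equation}\label{eq:calculus}
 H(x)=\norm x_1,\qquad H(x\vn y)=\ip xy,\qquad(x\cn y)_k=1-(1-x_k)(1-y_k).
\end{equation}
The Bhattacharyya parameter $B(x)=\int e^{-\alpha/2}x(d\alpha)$ is linear and order preserving, and it vanishes only at $0$. It obeys
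\begin{equation}\label{eq:bhatta}
 B(x\vn y)=B(x)B(y),\qquad B(x\cn y)\leq B(x)+B(y),\qquad B(x)^2\leq\min_kx_k\leq\norm x_2.
\end{equation}
For the BEC we let $\X$ consist of the erasure densities only and identify it with $[0,1]$. All arguments below apply to either choice of $\X$.

\begin{definition}[Admissible system and potential gap]\label{def:system}
Order $\X^m$ componentwise, and extend $\ip\cdot\cdot$ and $\norm\cdot_1$ to it with fixed positive weights that sum to one. An admissible system consists of continuous order-preserving maps $f,Q:\X^m\to\X^m$ and continuous functions $F,G:\X^m\to\R$, all vanishing at $0$. The functions are $C^3$ on every segment and have directional derivatives
\begin{equation}\label{eq:primitives}
 dF(y)[\delta]=\ip{f(y)}\delta,\qquad dG(x)[\delta]=\ip{Q(x)}\delta.
\end{equation}
On every segment with direction $\delta=\theta(v'-v)$, where $\theta\geq0$ and $v\preceq v'$, we require
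\begin{equation}\label{eq:third}
 |d^3F[\delta,\delta,\delta]|\leq\kappa_F\theta^2\norm\delta_1,\qquad
 |d^3G[\delta,\delta,\delta]|\leq\kappa_G\theta^2\norm\delta_1.
\end{equation}
Put $\kappa=(\kappa_F+\kappa_G)/12$. With $\inf\varnothing=\infty$, the potential and the gap are
\[
 U(x)=\ip x{Q(x)}-G(x)-F(Q(x)),\qquad\Delta=\inf\{U(x):0\ne x=f(Q(x))\}.
\]
\end{definition}

\begin{lemma}[Third derivatives of convolution products]\label{lem:products}
Suppose that each component of $f$ is a $\vn$-product, or a $\cn$-product, of a fixed density and at most $n$ factors taken from the components of the argument. Then~\eqref{eq:primitives} implies~\eqref{eq:third} with $\kappa_F=n(n-1)$. The same holds for $Q$ and $\kappa_G$.
\end{lemma}
\begin{proof}
Let $*$ be the convolution in question. Each component of $d^2f[\delta,\delta]$ is a sum of at most $n(n-1)$ terms
\[
 z*\delta_a*\delta_b=\theta^2\bigl[z*v'_a*(v'_b-v_b)-z*v_a*(v'_b-v_b)\bigr],
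\]
where $z\in\X$ and $a,b$ index components. Both terms in the bracket are differences of ordered densities, so their coordinates lie in $[0,1]$. Every coordinate of $d^2f[\delta,\delta]$ thus has absolute value at most $n(n-1)\theta^2$. Pairing with $\delta$ proves the claim.
\end{proof}

\begin{definition}[Shortened density evolution]\label{def:DE}
For a profile $y$ on $\Z^d$ or a torus, let $Ay(i)=\E\,y(i+Z)$ with $Z$ uniform on $K_w$. Starting from $y^0\equiv\one$, define
\[
 x^t(i)=\begin{cases}0,&i\in S,\\f(Ay^t(i)),&i\notin S,\end{cases}\qquad
 y^{t+1}=Q(Ax^t)=:\Phi_Sy^t.
\]
\end{definition}

The map $\Phi_S$ preserves order, so $y^t$ decreases to its largest fixed point. The set $S$ decodes exactly when this limit is zero, and enlarging $S$ lowers the limit. The periodic lift of the recursion on a torus has shortened set $S+L\Z^d\supset S$. This is why decoding $\Z^d$ implies decoding every torus.

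\begin{theorem}[Potential bound from a plate]\label{thm:transfer}
Consider an admissible system on $\Z^d$ with $S\supset\Pi_s$ and $s>3W$. There is a fixed point $x_\infty=f(Q(x_\infty))$ such that $\lim_ty^t(i)\preceq Q(x_\infty)$ for all $i$ and
\begin{equation}\label{eq:transfer}
 U(x_\infty)\leq\frac\kappa{W^2}+\frac{2W\sqrt{d-1}}{s-3W}.
\end{equation}
Consequently, $S$ decodes if $\Delta>0$ and~\eqref{eq:sufficient} holds.
\end{theorem}

\section{A potential inequality and decoding from a plate}\label{sec:plate}
This section carries out Step 1 and proves Theorem~\ref{thm:transfer}. By monotonicity in $S$, we may take $S=\Pi_s$. Write $\bar s=(s-1)/2$ and $x=\lim_tx^t$.

\subsection{A one-sided ordered profile}
For any profile $u$ and any coordinate vector $\ee_l$,
\begin{equation}\label{eq:faces}
 Au(i+\ee_l)-Au(i)=(v'-v)/W.
\end{equation}
Here $v$ is the average of $u$ over the face $j_l=i_l-w$ of $i+K_w$, and $v'$ is its average over the translate of that face to $j_l=i_l+w+1$. If $i_l\geq0$, then $|i_l-w|\leq i_l+w+1$. Hence $A$ preserves the class of profiles that are even in each $i_l$ and nondecreasing in each $|i_l|$. So do $f$, $Q$, and shortening on $\Pi_s$. The limit $x$ therefore belongs to this class.

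Let $x_\infty$ be the increasing limit of $x(n,\ldots,n)$. Comparison with diagonal positions shows that $x\preceq x_\infty$ everywhere and that $x(i)\to x_\infty$ as $\min_l|i_l|\to\infty$. By continuity, $x_\infty=f(Q(x_\infty))$. It remains to prove~\eqref{eq:transfer}. Define
\[
 \tilde x(i)=\begin{cases}x(i),&i_1\geq0,\\0,&i_1<0,\end{cases}\qquad\tilde y=Q(A\tilde x).
\]
Both profiles are nondecreasing in $i_1\in\Z$, and in $|i_l|$ for $l\geq2$. Set
\[
 \mathcal G=\{i:w\leq i_l\leq\bar s-2w\text{ for all }l\geq2\}\cup\{i:i_1\geq2w,\ i_l\geq w\text{ for all }l\geq2\}.
\]
We claim that
\begin{equation}\label{eq:onesided}
 \tilde x(i)\preceq f(A\tilde y(i))\qquad(i\in\mathcal G).
\end{equation}
If $i\in\mathcal G$ and $i_1\leq w$, then $\tilde x(i)=0$. If $i\in\mathcal G$ and $i_1>w$, every point of $i+K_{2w}$ with negative first coordinate lies in the plate. In that case $\tilde x=x$ on $i+K_{2w}$, and the fixed-point equation gives equality in~\eqref{eq:onesided}.

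\subsection{The one-step inequality}
The local potential of the one-sided profile is
\[
 \mathcal U(i)=\ip{A\tilde x(i)}{\tilde y(i)}-G(A\tilde x(i))-F(A\tilde y(i)).
\]

\begin{lemma}[One-step potential inequality]\label{lem:step}
Fix $l$, and write $\delta u(j)=u(j+\ee_l)-u(j)$ and $u^\circ(j)=\frac12[u(j)+u(j+\ee_l)]$. If $i$ and $i+\ee_l$ belong to $\mathcal G$, then at position $i$
\[
 \delta\mathcal U\leq\ip{A\tilde x^\circ}{\delta\tilde y}-\ip{\tilde x^\circ}{A\delta\tilde y}
 +\frac{\kappa_G\norm{\delta A\tilde x}_1+\kappa_F\norm{\delta A\tilde y}_1}{12W^2}.
\]
\end{lemma}
\begin{proof}
Bilinearity gives $\delta\ip{A\tilde x}{\tilde y}=\ip{\delta A\tilde x}{\tilde y^\circ}+\ip{A\tilde x^\circ}{\delta\tilde y}$. By~\eqref{eq:faces}, the increments $\delta A\tilde x(i)$ and $\delta A\tilde y(i)$ have the form required in~\eqref{eq:third}, with $\theta=1/W$. For a $C^3$ function $a$ on $[0,1]$, the trapezoid rule states that
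\[
 \bigl|a(1)-a(0)-\tfrac12(a'(0)+a'(1))\bigr|\leq\tfrac1{12}\sup|a'''|.
\]
Apply it to $G$ and $F$ on the two segments. With~\eqref{eq:primitives}, this yields
\begin{align*}
 \delta G(A\tilde x)&\geq\ip{\tilde y^\circ}{\delta A\tilde x}-\kappa_G\norm{\delta A\tilde x}_1/(12W^2),\\
 \delta F(A\tilde y)&\geq\ip{f(A\tilde y)^\circ}{\delta A\tilde y}-\kappa_F\norm{\delta A\tilde y}_1/(12W^2).
\end{align*}
The coordinates of $\delta A\tilde y(i)$ are nonnegative, so~\eqref{eq:onesided} lets us replace $f(A\tilde y)^\circ$ by $\tilde x^\circ$. Subtract the two inequalities from the identity.
\end{proof}

\subsection{Moving a window to infinity}
The two pairings in Lemma~\ref{lem:step} nearly cancel after summation against a slowly varying weight. A product of sines gives the correct dependence on the dimension.

\begin{lemma}[A slowly varying window]\label{lem:window}
Every box with $n_1\times\cdots\times n_d$ positions supports a probability mass function $\varphi$ with
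\[
 \eta(\varphi):=\E\sum_j\bigl(\varphi(j)-\varphi(j+Z)\bigr)_+\leq\frac{\pi W}{\sqrt{12}}\Bigl(\sum_l\frac1{(n_l+1)^2}\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\psi_l$ be the unit vector in $\ell^2(\Z)$ that is proportional to $\sin(\pi t/(n_l+1))$ for $1\leq t\leq n_l$ and is zero elsewhere. Write $\tau_z$ for translation. In the $\ell^2$ norm,
\[
 \norm{\psi_l-\tau_1\psi_l}^2=2-2\cos\frac\pi{n_l+1}\leq\frac{\pi^2}{(n_l+1)^2}.
\]
Put $\psi=\psi_1\otimes\cdots\otimes\psi_d$ and $\varphi=\psi^2$. The inner product of $\psi$ with $\tau_z\psi$ is a product of numbers $a_l\in[0,1]$, and $1-\prod a_l\leq\sum(1-a_l)$. Therefore
\[
 \norm{\psi-\tau_z\psi}^2\leq\sum_l\norm{\psi_l-\tau_{z_l}\psi_l}^2\leq\pi^2\sum_l\frac{z_l^2}{(n_l+1)^2}.
\]
By Cauchy--Schwarz, $\sum(\varphi-\tau_z\varphi)_+=\frac12\sum|\psi^2-(\tau_z\psi)^2|\leq\norm{\psi-\tau_z\psi}$. Jensen's inequality and $\E Z_l^2\leq W^2/12$ finish the proof.
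\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $\varphi$ from Lemma~\ref{lem:window} on the box $[-2w-n_1,-2w-1]\times[w,\bar s-2w]^{d-1}$. Here $n_1$ is arbitrary, and $n_l+1>(s-3W)/2$ for $l\geq2$. Define a lattice path $0=a_0,a_1,\ldots$ as follows. It takes steps $\ee_1$ until the translated box lies in $\{i_1\geq2w\}$, and afterward it takes steps $\ee_1,\ldots,\ee_d$ cyclically. Every translated box lies in $\mathcal G$. The averages
\[
 I_n=\sum_i\varphi(i)\,\mathcal U(i+a_n)
\]
satisfy $I_0=0$ and $I_n\to U(x_\infty)$.

Bound $I_{n+1}-I_n$ by Lemma~\ref{lem:step} (one-step inequality). By symmetry of $Z$, the two pairings contribute
\begin{multline*}
 \E\sum_j\bigl(\varphi(j)-\varphi(j+Z)\bigr)\ip{\tilde x^\circ(j+Z+a_n)}{\delta\tilde y(j+a_n)}\\
 \leq\E\sum_j\bigl(\varphi(j)-\varphi(j+Z)\bigr)_+\norm{\delta\tilde y(j+a_n)}_1.
\end{multline*}
Indeed, only $j\in\operatorname{supp}\varphi+K_w$ contribute. For these $j$, entries $2,\ldots,d$ of $j+a_n$ are nonnegative. Thus $\delta\tilde y(j+a_n)$ has nonnegative coordinates, and the pairing lies between $0$ and $\norm{\delta\tilde y(j+a_n)}_1$.

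For $j\in\operatorname{supp}\varphi$, each of $\tilde y(j+a_n)$, $A\tilde x(j+a_n)$, and $A\tilde y(j+a_n)$ is nondecreasing in $n$. The $\norm\cdot_1$ norms of the increments of a monotone sequence telescope to at most one. Summation over $n$ gives $U(x_\infty)\leq\eta(\varphi)+\kappa/W^2$. Let $n_1\to\infty$ and use $2\pi/\sqrt{12}<2$ to obtain~\eqref{eq:transfer}. Under~\eqref{eq:sufficient}, the right side of~\eqref{eq:transfer} is less than $\Delta$, so $x_\infty=0$.
\end{proof}

\section{Regular LDPC codes}\label{sec:regular}
Put $q=d_c-1$. Density evolution for the regular ensemble on a channel $\ch$ has $m=1$ and
\[
 f(y)=\ch\vn y^{\vn(d_v-1)},\quad Q(x)=x^{\cn q},\quad
 F(y)=\frac{H(\ch\vn y^{\vn d_v})}{d_v},\quad G(x)=H(x)-\frac{H(x^{\cn d_c})}{d_c}.
\]
The identities~\eqref{eq:calculus} give~\eqref{eq:primitives}, and Lemma~\ref{lem:products} gives the value of $\kappa$ in Theorem~\ref{thm:main}. That theorem now follows from Theorem~\ref{thm:transfer} (potential bound from a plate). The rest of this section is Step 2.

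\subsection{A dual potential and its minimizers}
The map $Q$ acts on each coordinate as $t\mapsto1-(1-t)^q$. Let $\Psi$ be the primitive of the inverse function with $\Psi(0)=0$. Then $0\leq\Psi'\leq1$ and $\Psi''\geq1/q$. Define
\[
 G^*(y)=\sum_k\gamma_k\Psi(y_k),\qquad U^*(y)=G^*(y)-F(y).
\]
Both $G^*$ and $F$ take values in $[0,1]$ and are $1$-Lipschitz for $\norm\cdot_1$. The function $F$ is also $1$-Lipschitz and nondecreasing in $\ch$. The equality case of Young's inequality gives $U^*(Q(x))=U(x)$. Hence $\Delta$ is the infimum of $U^*$ over the nonzero solutions of $y=Q(f(y))$, which we also call fixed points. On a torus, define the energy
\begin{equation}\label{eq:energy}
 E_S(y)=\sum_jG^*(y(j))-\sum_{i\notin S}F(Ay(i))\ \geq\ E_\varnothing(y).
\end{equation}

\begin{lemma}[Descent toward the update]\label{lem:descent}
If $\Phi_Sy(j)\ne y(j)$, then a sufficiently small move of $y(j)$ along the segment toward $\Phi_Sy(j)$ strictly decreases $E_S$. Likewise, every local minimizer of $U^*$ on $\X$ is a fixed point.
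\end{lemma}
\begin{proof}
Write $v=y(j)$ and $v'=\Phi_Sy(j)=Q(z)$, where $z$ is the averaged variable message at $j$. By~\eqref{eq:primitives} and symmetry of $A$, the second sum in~\eqref{eq:energy} has derivative $\ip z{v'-v}$ along the segment at $v$. Since $z_k=\Psi'(v'_k)$, the derivative of $E_S$ is
\[
 \sum_k\gamma_k\bigl(\Psi'(v_k)-\Psi'(v'_k)\bigr)(v'_k-v_k)\leq-\norm{v'-v}_2^2/q<0.
\]
The statement for $U^*$ is the case of a single unshortened position.
\end{proof}

This proof uses nothing about $f$ except that it maps into $\X$ and has primitive $F$. We now fix the constants
\[
 \rho=\frac1{4q^2},\qquad b=\frac{\rho^2}{24q}.
\]

\begin{lemma}[The well at perfect decoding]\label{lem:well}
Every nonzero fixed point $y$ has $B(y)\geq1/q$ and $\norm y_2\geq4\rho$. Moreover,
\[
 U^*(y)\geq\frac{\norm y_2^2}{3q}\quad\text{if }\norm y_2\leq\rho,\qquad
 U^*(y)\geq\min\{\Delta,8b\}\quad\text{if }\norm y_2\geq\rho.
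\]
\end{lemma}
\begin{proof}
At a fixed point,~\eqref{eq:bhatta} gives $B(y)\leq qB(y)^2$ and $B(y)^2\leq\norm y_2$. This proves the first assertion.

Let $M_y(\xi)=\int e^{-(1/2+\mathrm i\xi)\alpha}y(d\alpha)$ for $\xi\in\R$. Symmetry of $y$ makes $M_y$ real. Also $|M_y|\leq B(y)$ and $M_{x\vn y}=M_xM_y$. We have $\int\ln(1+e^{-\alpha})e^{z\alpha}d\alpha=\pi/(z\sin\pi z)$ for $0<\operatorname{Re}z<1$. Inversion on the line $\operatorname{Re}z=1/2$ gives
\[
 H(y)=\frac1{\ln2}\int_\R\frac{M_y(\xi)\,d\xi}{(1+4\xi^2)\cosh\pi\xi}.
\]
The kernel is positive, so $F(y)\leq B(y)H(y\vn y)/3=B(y)\norm y_2^2/3$. If $\norm y_2\leq\rho$, then $B(y)\leq1/(2q)$. Together with $G^*(y)\geq\norm y_2^2/(2q)$, this proves the quadratic bound.

Finally, minimize $U^*$ over the compact set $\{\norm y_2\geq\rho\}$. A minimizer of norm $\rho$ has value at least $\rho^2/(3q)=8b$. Any other minimizer is a nonzero fixed point by Lemma~\ref{lem:descent}.
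\end{proof}

The nonzero fixed points thus form a compact set, and a finite gap $\Delta$ is attained.

\subsection{The gap and the potential threshold}
Let $(\ch_h)_{0\leq h\leq1}$ be ordered by degradation, with $H(\ch_h)=h$. Then $\norm{\ch_h-\ch_{h'}}_1=|h-h'|$. Define $\hp$ as the supremum of those $h$ for which $U(\,\cdot\,;\ch_h)\geq0$ on $\X$. On the BEC, this is the threshold in~\cite[Definition 5.1]{KasaiBEC}.

\begin{lemma}[Order of the gap]\label{lem:gap}
We have $\Delta(\ch_{\hp})=0$. For $h<\hp$,
\[
 \Delta(\ch_h)\geq\frac{\hp-h}{d_v\,q^{2d_v}},\qquad\min\{\Delta(\ch_h),8b\}\leq\frac{\hp-h}{d_v}.
\]
For the BEC family, $\ch_{\hp}$ is simply critical.
\end{lemma}
\begin{proof}
By continuity, $U(\,\cdot\,;\ch_{\hp})\geq0$. Since $U(\one;\one)=1/d_c-1/d_v<0$, we have $\hp<1$. For $h>\hp$, the minimum of $U^*$ is negative and is attained at a nonzero fixed point. Letting $h\downarrow\hp$ along a subsequence gives a fixed point $y_*$ of potential zero, which is nonzero by Lemma~\ref{lem:well}. Thus $\Delta(\ch_{\hp})=0$. For $h<\hp$,
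\[
 d_v\bigl[U^*(y;\ch_h)-U^*(y;\ch_{\hp})\bigr]=\ip{\ch_{\hp}-\ch_h}{y^{\vn d_v}}.
\]
By~\eqref{eq:bhatta}, the right side lies between $(\hp-h)B(y)^{2d_v}$ and $\hp-h$. Use the lower estimate at the nonzero fixed points for $\ch_h$, use the upper estimate at $y_*$, and apply Lemma~\ref{lem:well}. This proves both inequalities.

On the BEC, the positive fixed points solve $h=x/Q(x)^{d_v-1}$. The logarithmic derivative of the right side has the sign of $1-(d_v-1)xQ'(x)/Q(x)$. This expression is strictly increasing, because $xQ'(x)/Q(x)=q/\sum_{j=0}^{q-1}(1-x)^{-j}$. There are therefore at most two positive fixed points. Since $U'(x)=Q'(x)(x-f(Q(x)))$, Rolle's theorem would give a third if both had potential zero.
\end{proof}

\section{An energy barrier for small shortened sets}\label{sec:barrier}
Step 3 compares the energy with the volume and perimeter of the decoded region. Throughout this section, profiles are defined on $(\Z/L\Z)^d$ and $0<\Delta\leq b$.

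\subsection{Volume and perimeter}
Let $\chi(y)$ equal $1$ for $\norm y_2\leq\rho/2$, equal $0$ for $\norm y_2\geq\rho$, and be linear in $\norm y_2$ between these values. Let $Y=Z-Z'$, with $Z,Z'$ independent and uniform on $K_w$. For a function $u$ with values in $[0,1]$, define its perimeter by
\begin{equation}\label{eq:perimeter}
 P(u)=\E\sum_iu(i)\bigl(1-u(i+Y)\bigr)=\sum_iu(i)(1-u(i))+\frac12\E\sum_i\bigl(u(i)-u(i+Y)\bigr)^2.
\end{equation}
The energy $E_\varnothing(y)$ is the sum over positions of the density $e(y)=A[G^*(y)]-F(Ay)$.

\begin{lemma}[Energy controls perimeter]\label{lem:coercive}
Put $u=\chi(Ay)$. At every position,
\begin{equation}\label{eq:pointwise}
 e(y)(i)\geq U^*(Ay(i))+\frac1{2q}\E\norm{y(i+Z)-Ay(i)}_2^2,\qquad
 U^*(Ay)\geq\Delta(1-u)+bu(1-u).
\end{equation}
Consequently, $E_\varnothing(y)-L^d\Delta\geq bP(u)-\Delta\sum_iu(i)$.
\end{lemma}
\begin{proof}
The first inequality follows from $\Psi''\geq1/q$. The second follows from Lemma~\ref{lem:well}, which gives $U^*\geq2b$ where $0<\chi<1$. Compare both $Ay(i)$ and $Ay(i+Z-Z')$ with $y(i+Z)$. Since $\chi$ is $(2/\rho)$-Lipschitz, we obtain
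\[
 \E\sum_i\bigl(u(i)-u(i+Y)\bigr)^2\leq\frac{16}{\rho^2}\sum_i\E\norm{y(i+Z)-Ay(i)}_2^2.
\]
Sum~\eqref{eq:pointwise} over $i$, and use~\eqref{eq:perimeter} and $\rho^2/(32q)\geq b/2$.
\end{proof}

\begin{lemma}[Isoperimetry with the dimension factor]\label{lem:iso}
Let $N\geq2$ be a power of two, let $V_N=\frac12(\sqrt d\,NW/5)^d$, and let $L$ be large in terms of $d,W,N$. If $0\leq u\leq1$ and $V=\sum_iu(i)\leq V_N$, then $P(u)\geq V/(4N)$.
\end{lemma}
\begin{proof}
Put $\Theta(z)=\sum_iu(i)(1-u(i+z))$. The inequality $t(1-t'')\leq t(1-t')+t'(1-t'')$ on $[0,1]^3$ shows that $\Theta$ is subadditive. Let $n$ range over $1,2,4,\ldots,N/2$. Then $\sum_n\E\Theta(nY)\leq NP(u)$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
 \E\Theta(nY)=V-\sum_iu(i)^2+L^{-d}\sum_\xi|\hat u(\xi)|^2\bigl(1-p(n\xi)^2\bigr),\qquad
 p(\xi)=\prod_l\frac{\sin\pi W\xi_l}{W\sin\pi\xi_l},
\end{equation}
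where $\xi$ ranges over $L^{-1}\Z^d\cap[-\frac12,\frac12)^d$.

A factor of $p$ has absolute value at most $1/2$ when $1/W\leq|\xi_l|\leq1/2$. For $|\xi_l|\leq1/W$, the product formula for the sine bounds it by $\exp(-\pi^2(W^2-1)\xi_l^2/6)$. Since $W\geq3$, the inequality $p(\xi)^2>1/2$ therefore forces the Euclidean bound
\[
 |\xi|^2<\frac{3\ln2}{\pi^2(W^2-1)}<\frac1{4W^2}.
\]
In that case $2\xi$ still lies in $[-\frac12,\frac12)^d$. By induction, the set $\mathcal B$ of frequencies with $p(n\xi)^2>1/2$ for all the chosen $n$ lies in the ball of radius $1/(NW)$. The unit ball has volume at most $(2\pi e/d)^{d/2}$, and $\sqrt{2\pi e}<5$. Hence $|\mathcal B|/L^d\leq1/(2V_N)$ for large $L$. Sum~\eqref{eq:parseval} over $n$ and use $|\hat u|\leq V$ on $\mathcal B$:
\[
 NP(u)\geq V-\sum_iu(i)^2+\frac12\Bigl(\sum_iu(i)^2-\frac{V^2}{2V_N}\Bigr)\geq\frac V4.\qedhere
\]
\end{proof}

\subsection{A fixed point below the barrier}
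\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $c_0=10^{-6}b^2$. Choose a power of two $N$ with $b/(16\Delta)<N\leq b/(8\Delta)$, and put $R=b\sqrt d\,W/(80\Delta)$. Then $V_N\geq R^d/2$ and
\[
 W\leq c_0\sqrt d\,W/\Delta\leq bR/2000.
\]
Write $V(y)=\sum_i\chi(Ay(i))$. By Lemmas~\ref{lem:coercive} and~\ref{lem:iso}, for large $L$ every profile with $V(y)=V_N$ satisfies
\begin{equation}\label{eq:barrier}
 E_S(y)-L^d\Delta\geq\Bigl(\frac b{4N}-\Delta\Bigr)V_N\geq\frac{\Delta R^d}2=\frac{b\sqrt d}{160}\,WR^{d-1}.
\end{equation}
We exhibit a profile with $V(y)<V_N$ for which $E_S(y)-L^d\Delta$ is strictly less than the last expression. Let $y_*$ be a nonzero fixed point of potential $\Delta$. Lemma~\ref{lem:well} gives $\chi(y_*)=0$.

In case (a), take $y\equiv y_*$. Then $V(y)=0$, and
\[
 E_S(y)-L^d\Delta=|S|F(y_*)\leq W(bR/2000)^{d-1},
\]
which is small enough.

In case (b), enlarge $S$ to the hypercube and call its side $s$. Take $y=0$ on $S+K_w$ and $y=y_*$ elsewhere. Then $Ay=0$ on $S$, so $E_S(y)=E_\varnothing(y)$. The density $e(y)$ is zero on $S$, equals $\Delta$ outside $S+K_{2w}$, and is at most one everywhere. Since $s+2W\leq bR/640$, we have $V(y)\leq(s+2W)^d<V_N$ and
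\[
 E_S(y)-L^d\Delta\leq(s+2W)^d-s^d\leq2dW(bR/640)^{d-1}.
\]
This is small enough because $\sqrt d\,(b/640)^{d-2}<2$ for $d\geq2$.

Now minimize $E_S$ over the compact set $\{V(y)\leq V_N\}$. By~\eqref{eq:barrier}, a minimizer has $V(y)<V_N$. Lemma~\ref{lem:descent} (descent toward the update) makes it a fixed point of $\Phi_S$. It is nonzero once $L^d\geq V_N$. Thus $S$ does not decode the torus, and so it does not decode $\Z^d$.
\end{proof}

\section{The critical shape}\label{sec:sharp}
Step 4 computes the barrier exactly. We work under the hypotheses of Theorem~\ref{thm:sharp}, and constants may now depend on $d$.

Let $y_*$ be the nonzero fixed point of potential zero for $\ch_*$. By Lemmas~\ref{lem:descent} and~\ref{lem:well}, $U^*(\,\cdot\,;\ch_*)$ is nonnegative and vanishes exactly at $0$ and $y_*$. Also $\min\{\Delta_n,8b\}\leq U^*(y_*;\ch_n)\to0$, so $\Delta_n\to0$ and $W_n\to\infty$. Compactness, Lemma~\ref{lem:well}, and uniqueness give the following fact:
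\begin{equation}\label{eq:wells}
 \text{nonzero fixed points for $\ch_n$ whose potentials tend to zero converge to $y_*$.}
\end{equation}
For large $n$, fix a nonzero fixed point $y_{*,n}$ for $\ch_n$ with potential $\Delta_n$.

\subsection{Surface tension and the limiting energy}
\begin{definition}[Surface tension and Wulff shape]\label{def:wulff}
For measurable $y:\R^d\to\X$, let $e_*(y)=\bar A[G^*(y)]-F(\bar Ay;\ch_*)$, where $\bar A$ averages over offsets in $[-\frac12,\frac12]^d$. For a unit vector $\nu$, let $y_\nu(z)$ equal $0$ when $z\cdot\nu<0$ and $y_*$ otherwise. Define
\[
 \sigma(\nu)=\liminf_{R\to\infty}R^{1-d}\inf_{\Cu,y}\int_\Cu e_*(y),\qquad
 \Wu=\{z\in\R^d:z\cdot\nu\leq\sigma(\nu)\text{ for all }\nu\}.
\]
Here $\Cu$ ranges over cubes of side $R$ centered at the origin with a face normal to $\nu$. The profile $y$ must equal $y_\nu$ at all points within distance $\sqrt d$ of the complement of $\Cu$.
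\end{definition}

The choice $y=y_\nu$ gives $0\leq\sigma\leq\sqrt d$. Hence $\Wu$ is compact and convex. It is invariant under permutations and sign changes of the coordinates. For a set $D$ of finite perimeter, with reduced boundary $\partial^*D$ and outer normal $\nu$, put
\[
 \Per_\Wu(D)=\int_{\partial^*D}\max_{z\in\Wu}(z\cdot\nu)\,d\mathcal H^{d-1}.
\]
We use the compactness theorem for functions of bounded variation and the fact that $D$ blows up to a half-space at each point of $\partial^*D$~\cite[Chapter 3]{AFP2000}. We also use the Wulff inequality~\cite{FM1991}: for a convex body $\Wu$ and a set $D\subset\R^d$ of finite volume and perimeter,
\begin{equation}\label{eq:wulff}
 \Per_\Wu(D)\geq d\,|\Wu|^{1/d}|D|^{1-1/d}.
\end{equation}

Fix a large integer $\Lambda$, and put $\T=(\R/\Lambda\Z)^d$ and $\eps_n=W_n/T_n$. Then $\eps_n/\Delta_n\to1$. Let $A_n$ average over the centered cube of side $\eps_n$. For $y:\T\to\X$, define
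\[
 e_n(y)=A_n[G^*(y)]-F(A_ny;\ch_n),\qquad J_n(y)=\int_\T\Bigl(\frac{e_n(y)}{\Delta_n}-1\Bigr).
\]
Write $y_D$ for the profile that equals $0$ on $D$ and $y_*$ elsewhere.

\begin{lemma}[Surface-energy limit]\label{lem:limit}
\leavevmode
\begin{enumerate}
\item[(i)] If $\sup_nJ_n(y_n)<\infty$, then along a subsequence $y_n\to y_D$ in $L^1$ for some set $D$ of finite perimeter, and $\liminf J_n(y_n)\geq\Per_\Wu(D)-|D|$.
\item[(ii)] Let $\mathcal P$ be a convex polytope inside a fundamental cube of $\T$, with outer facet normals $\nu_k$ and facet areas $a_k$. For each $\tau>0$ there are profiles $y_n$ with
\[
 \limsup J_n(y_n)\leq\sum_k\sigma(\nu_k)a_k-|\mathcal P|+\tau.
\]
Outside an $O(\eps_n)$-neighborhood of $\partial\mathcal P$, they equal $0$ in $\mathcal P$ and $y_{*,n}$ in its complement.
\item[(iii)] We have $\inf_\nu\sigma(\nu)>0$, so the origin is an interior point of $\Wu$.
\end{enumerate}
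\end{lemma}
\begin{proof}
\emph{Compactness in (i).} Put $u_n=\chi(A_ny_n)$. The proof of Lemma~\ref{lem:coercive} applies to $A_n$ with integrals in place of sums. Let $P_n$ be the corresponding perimeter. Its random displacement is $\eps_nY$, where $Y$ is now the difference of two independent uniform points of the unit cube. We obtain
\[
 \frac b2\,\E\int|u_n(z)-u_n(z+\eps_nY)|\,dz\leq bP_n(u_n)\leq\Delta_n\Bigl(J_n(y_n)+\int u_n\Bigr).
\]
The density of $Y$ is bounded below on $[-\frac12,\frac12]^d$. Take a smooth probability density supported there, scale it by $\eps_n$, and convolve it with $u_n$ to get $v_n$. Then
\[
 \int|v_n-u_n|\leq CP_n(u_n),\qquad\int|\nabla v_n|\leq CP_n(u_n)/\eps_n.
\]
Hence a subsequence of $u_n$ converges in $L^1$. Since $\int u_n(1-u_n)\leq P_n(u_n)\to0$, the limit is the indicator of a set $D$. Its Euclidean perimeter satisfies
\begin{equation}\label{eq:bv}
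 \Per(D)\leq C\bigl(\liminf J_n(y_n)+|D|\bigr).
\end{equation}
Because $\ch_n\preceq\ch_*$, we have $U^*(A_ny_n;\ch_*)\leq e_n(y_n)$, and the right side tends to zero in $L^1$. So the distance from $A_ny_n$ to $\{0,y_*\}$ tends to zero in measure. As $\chi(0)=1$ and $\chi(y_*)=0$, it follows that $A_ny_n\to y_D$ in $L^1$, and then also $A_nA_ny_n\to y_D$. The variance term in~\eqref{eq:pointwise} and Jensen's inequality give $\int\norm{y_n-A_nA_ny_n}_2^2\to0$. Therefore $y_n\to y_D$.

\emph{The lower bound in (i).} Pass to a subsequence along which the measures $\eps_n^{-1}e_n(y_n)\,dz$ converge weakly to a measure $\mu$. Since $e_n(y_n)\geq\Delta_n(1-u_n)$, this measure dominates Lebesgue measure on $\T\setminus D$.

Fix a point of $\partial^*D$ with outer normal $\nu$, and take it as the origin. Let $\Cu_t$ be closed concentric cubes of side $t$ and fixed orientation, centered at the origin, with a face normal to $\nu$. Then
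\[
 \omega(t):=t^{-d}\int_{\Cu_t}\norm{y_D-y_\nu}_1\longrightarrow0\qquad(t\to0).
\]
Fix a small $t$ and $0<\theta<1/4$. By averaging over $t'\in[(1-2\theta)t,(1-\theta)t]$, choose $t'$ for each large $n$ so that the integral of $\norm{y_n-y_\nu}_1$ over the $\sqrt d\,\eps_n$-neighborhood of $\partial\Cu_{t'}$ is at most
\[
 C\eps_nt^{d-1}(\omega(t)+o(1))/\theta.
\]
Let $y'$ equal $y_n$ on $\Cu_{t'}$ and $y_\nu$ elsewhere. After dilation by $1/\eps_n$, it is admissible in Definition~\ref{def:wulff} with $R=t/\eps_n$.

We estimate the energy of $y'$ in $\Cu_t$ for the channel $\ch_*$. Replacing a profile $y$ by $y'$ changes the density by at most $2A_n\norm{y-y'}_1$. Compare $y'$ with $y_n$ inside $\Cu_{t'}$ and with $y_\nu$ outside it. The total error is at most four times the neighborhood integral above. The density of $y_n$ for $\ch_*$ is at most $e_n(y_n)$, and the energy of $y_\nu$ in $\Cu_t\setminus\Cu_{t'}$ is at most $C\theta\eps_nt^{d-1}$. Divide by $\eps_nt^{d-1}$ and let $n\to\infty$:
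\[
 \sigma(\nu)\leq\frac{\mu(\Cu_t)}{t^{d-1}}+C\theta+\frac{C\omega(t)}\theta.
\]
At $\mathcal H^{d-1}$-almost every point of $\partial^*D$, the first term converges as $t\to0$ to the Radon--Nikodym derivative of $\mu$ with respect to surface measure on $\partial^*D$. Letting $\theta\to0$ shows that this derivative is at least $\sigma(\nu)\geq\max_{z\in\Wu}z\cdot\nu$. Surface measure and Lebesgue measure are mutually singular. Thus $\mu(\T)\geq\Per_\Wu(D)+|\T\setminus D|$, which proves (i).

\emph{Proof of (ii).} For each facet, choose a cube of side greater than $2\sqrt d$ and a profile that nearly attain $\sigma(\nu_k)$. Scale the cube by $\eps_n$ and tile the hyperplane of the facet with translates centered on it. Keep those whose centers lie in the facet at distance at least $M\eps_n$ from its relative boundary. For a large constant $M$, they are farther than $\sqrt d\,\eps_n$ from the other facets and their cubes. Insert the scaled profile in each retained cube, and use $y_{\mathcal P}$ elsewhere.

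The boundary condition in Definition~\ref{def:wulff} ensures that each retained cube keeps its own energy. Elsewhere, the density for $\ch_*$ vanishes except on a set of volume $O(\eps_n^2)$ near the relative boundaries of the facets. For a suitable initial choice, the total energy for $\ch_*$ is therefore at most $\eps_n(\sum_k\sigma(\nu_k)a_k+\tau)+O(\eps_n^2)$.

Now replace $\ch_*$ by $\ch_n$, and replace $y_*$ by $y_{*,n}$ outside $\mathcal P$ and the retained cubes. In an $O(\eps_n)$-neighborhood of $\partial\mathcal P$, this changes the density by $o(1)$ uniformly. Beyond that neighborhood, the new density is $0$ inside $\mathcal P$ and $\Delta_n$ outside. This proves (ii).

\emph{Proof of (iii).} Apply (ii) and~\eqref{eq:bv} to a box with two unit faces normal to $\nu$. Letting its thickness and $\tau$ tend to zero gives $1\leq C\sigma(\nu)$.
\end{proof}

\subsection{The exact barrier}
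Identify a profile on $(\Z/L\Z)^d$, where $L=\Lambda T_n$, with the function on $\T$ that takes the value $y(i)$ on the cell of side $1/T_n$ centered at $i/T_n$. We call such functions lattice profiles. The lattice average and $A_n$ differ by $O(1/W_n)$ in $\norm\cdot_1$. Since $W_n\Delta_n\to\infty$, uniformly over lattice profiles,
\begin{equation}\label{eq:lattice}
 \frac{E_\varnothing(y)-L^d\Delta_n}{\Delta_nT_n^d}=J_n(y)+o(1).
\end{equation}
Replacing an arbitrary profile by its cell averages does not increase $\int G^*(y)$, by convexity, and changes $A_ny$ by $O(1/W_n)$. We may therefore take lattice profiles in Lemma~\ref{lem:limit}(ii). Define
\[
 \vol(y)=\int_\T\chi(y),\qquad v_c=(d-1)^d|\Wu|,\qquad J_c=(d-1)^{d-1}|\Wu|.
\]

\begin{proposition}[Barrier at the critical volume]\label{prop:barrier}
Let $0<\lambda_1<\lambda_2$ lie strictly on the same side of $d-1$. There are $\tau>0$ and arbitrarily large $\Lambda$ for which the following holds for large $n$. Every profile with $\vol(y)=v_c$ has $J_n(y)\geq J_c-\tau$. Moreover, some lattice profile $y_n^{\mathrm{tr}}$ equals $0$ on $\lambda_1\Wu$, equals $y_{*,n}$ outside $\lambda_2\Wu$, and has $J_n(y_n^{\mathrm{tr}})\leq J_c-2\tau$.
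\end{proposition}
\begin{proof}
Fix $\lambda'\in(\lambda_1,\lambda_2)$. By compactness, intersections $\mathcal P$ of finitely many half-spaces $\{z\cdot\nu\leq\lambda'\sigma(\nu)\}$ approximate $\lambda'\Wu$ from outside. Decomposing $\mathcal P$ into cones over its facets gives $d|\mathcal P|=\lambda'\sum_k\sigma(\nu_k)a_k$. Hence $\sum_k\sigma(\nu_k)a_k-|\mathcal P|$ can be made arbitrarily close to
\[
 |\Wu|\bigl(d(\lambda')^{d-1}-(\lambda')^d\bigr)<J_c.
\]
The inequality holds because $d\lambda^{d-1}-\lambda^d$ has its unique maximum over $\lambda>0$ at $d-1$. Choose such a $\mathcal P$ in the interior of $\lambda_2\Wu$. Lemma~\ref{lem:limit}(ii) gives $y_n^{\mathrm{tr}}$, with a value of $\tau$ that does not depend on $\Lambda$.

Suppose that the first assertion fails for infinitely many $n$. Lemma~\ref{lem:limit}(i) gives $D\subset\T$ with $|D|=v_c$ and $\Per_\Wu(D)-|D|\leq J_c-\tau$. In each coordinate direction, cut $\T$ along a hyperplane on which the section of $D$ has area at most $2v_c/\Lambda$. This turns $D$ into a subset of $\R^d$ and adds at most $C/\Lambda$ to $\Per_\Wu(D)$. The Wulff inequality~\eqref{eq:wulff} then gives $\Per_\Wu(D)-|D|\geq J_c-C/\Lambda$, a contradiction for large $\Lambda$.
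\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $S=\Z^d\cap\lambda T_n\Wu$, and apply Proposition~\ref{prop:barrier} with $\lambda<\lambda_1<\lambda_2<d-1$. The trial profile has $\vol(y_n^{\mathrm{tr}})<v_c$. For large $n$, its lattice average vanishes on $S$, so $E_S(y_n^{\mathrm{tr}})=E_\varnothing(y_n^{\mathrm{tr}})$. By~\eqref{eq:energy} and~\eqref{eq:lattice}, a minimizer of $E_S$ over lattice profiles with $\vol\leq v_c$ has $\vol<v_c<\Lambda^d$. By Lemma~\ref{lem:descent}, it is a nonzero fixed point of $\Phi_S$. Thus $S$ decodes neither this torus nor $\Z^d$.
\end{proof}

\subsection{Sliding a supercritical profile}
Closeness of two densities does not imply an order relation between them. We therefore construct the comparison profile for a slightly worse system, which dominates every unit translate of the actual update. Suppress $n$ in $w$ and $W$. Let $\hat A$ average over $K_{w-1}$, put $\eta=1-(1-2/W)^d$, and define
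\begin{align*}
 \hat f(y)&=(1-\eta)f\bigl((1-\eta)y+\eta\one\bigr)+\eta\one,&\hat\Phi y&=Q\bigl(\hat A\hat f(\hat Ay)\bigr),\\
 \hat F(y)&=F\bigl((1-\eta)y+\eta\one\bigr)+\eta\ip\one y,&\hat E(y)&=\sum_i\bigl[G^*(y(i))-\hat F(\hat Ay(i))\bigr].
\end{align*}
The function $\hat F$ is a primitive of $\hat f$, so Lemma~\ref{lem:descent} holds for $\hat E$ and $\hat\Phi$. The energies $\hat E$ and $E_\varnothing$ differ by $O(1/W)$ per position, so~\eqref{eq:lattice} holds for $\hat E$ as well.

For $z\in\{-1,0,1\}^d$ we have $K_{w-1}\subset z+K_w$. Hence $Ay(i+z)\preceq(1-\eta)\hat Ay(i)+\eta\one$ for every profile $y$. Apply this to the outer average in $\Phi_\varnothing$, and with $z=0$ to the inner one. The result is
\begin{equation}\label{eq:robust}
 \Phi_\varnothing y(j+z)\preceq\hat\Phi y(j)\qquad(z\in\{-1,0,1\}^d).
\end{equation}

\begin{proposition}[Decoding from a supercritical slice]\label{prop:slide}
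Let $\lambda>d-1$ and $v\in\{\ee_1,\ee_1-\ee_2\}$. Suppose that $S_n$ contains the slice $\{i\in\Z^d\cap\lambda T_n\Wu:|v\cdot i|\leq3W_n\}$, and also a plate $\Pi_{s_n}$ with $s_n/W_n\to\infty$. Then $S_n$ decodes $\Z^d$ for large $n$.
\end{proposition}
\begin{proof}
Suppose that the limit $y$ of density evolution is nonzero for infinitely many $n$, and restrict to those $n$. Theorem~\ref{thm:transfer} gives a nonzero fixed point $y_{\mathrm{out}}$ with $y\preceq y_{\mathrm{out}}$ everywhere, whose potential tends to zero. By~\eqref{eq:wells}, $\norm{y_{\mathrm{out}}-y_{*,n}}_1\to0$.

\emph{The comparison profile.} Apply Proposition~\ref{prop:barrier} with $d-1<\lambda_1<\lambda_2<\lambda$, and put $\Omega=\Z^d\cap\lambda_2T_n\Wu$. Consider lattice profiles that are arbitrary on $\Omega$, equal $y_{\mathrm{out}}$ on the collar $(\Omega+K_{2w})\setminus\Omega$, and equal $y_{*,n}$ beyond it. Minimize $\hat E$ over those with $\vol\geq v_c$.

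Setting $y_n^{\mathrm{tr}}$ equal to $y_{\mathrm{out}}$ on the collar gives a competitor. The scaled collar has volume $O(\eps_n)$, so this alters $J_n$ by $o(1)$. By Proposition~\ref{prop:barrier} and~\eqref{eq:lattice}, a minimizer $\hat y$ has $\vol(\hat y)>v_c$ for large $n$. Lemma~\ref{lem:descent} then gives $\hat y=\hat\Phi\hat y$ on $\Omega$. These equations involve only $\Omega$ and its collar, so they remain valid when we extend $\hat y$ from $\Omega$ to $\Z^d$ by the value $y_{\mathrm{out}}$. Since $\chi$ vanishes at nonzero fixed points and $\vol(\hat y)>0$, some $j_0\in\Omega$ has $\norm{\hat y(j_0)}_2<\rho$.

\emph{One sliding step.} Let $y'\preceq y_{\mathrm{out}}$ be a profile on $\Z^d$ with $y'(\,\cdot+a)\preceq\hat y$. Let $z\in\{-1,0,1\}^d$, and assume that $y'\preceq\Phi_\varnothing y'$ on $\Omega+a+z$. By~\eqref{eq:robust}, for $j\in\Omega$,
\[
 y'(j+a+z)\preceq\Phi_\varnothing y'(j+a+z)\preceq\hat\Phi y'(j+a)\preceq\hat\Phi\hat y(j)=\hat y(j).
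\]
Outside $\Omega$ we have $\hat y=y_{\mathrm{out}}$. Thus $y'(\,\cdot+a+z)\preceq\hat y$ everywhere.

\emph{Passing through the slice.} Let $y'$ equal $y$ on $\{v\cdot j\geq0\}$ and $0$ elsewhere. We claim that $y'\preceq\Phi_\varnothing y'$ on $\Omega+\Z v$. If $v\cdot j\geq4w$, then $y'=y$ on $j+K_{2w}$, and the claim follows from $y=\Phi_{S_n}y\preceq\Phi_\varnothing y$. If $v\cdot j<0$, then $y'(j)=0$.

Now let $j\in\Omega+\Z v$ with $0\leq v\cdot j<4w$. The body $\Wu$ is convex and symmetric under reflection in $v^\perp$, so the orthogonal projection of $j$ onto $v^\perp$ lies in $\lambda_2T_n\Wu$. Every $i\in j+K_w$ is within distance $O(W)=o(T_n)$ of this projection and has $|v\cdot i|\leq6w$. Hence $j+K_w\subset S_n$ and $y'(j)=0$. This proves the claim.

For $a=-Mv$ with $M$ a large integer, $y'$ vanishes on $\Omega+a$, so $y'(\,\cdot+a)\preceq\hat y$. Take sliding steps $z=v$ until $\Omega+a\subset\{v\cdot j\geq0\}$. At that point $y(\,\cdot+a)\preceq\hat y$.

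\emph{Reaching every position.} Since $y\preceq\Phi_\varnothing y$ everywhere, further steps give $y(\,\cdot+a)\preceq\hat y$ for all $a\in\Z^d$. In particular, $y(i)\preceq\hat y(j_0)$ for all $i$. By~\eqref{eq:bhatta}, the number $\beta=\sup_iB(y(i))$ satisfies both $\beta\leq\sqrt\rho=1/(2q)$ and $\beta\leq q\beta^2$. Thus $\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b) and (c)]
The origin is interior to $\Wu$, so the slice in (b) contains a plate whose side is proportional to $T_n$. Proposition~\ref{prop:slide} with $v=\ee_1$ proves (b).

For (c), put $t_*=\max\{t:(t,t)\in\Wu\}$. Symmetry and convexity give $[-t_*,t_*]^2\subset\Wu$. By (a), $\liminf s_{\min}/T_n\geq2t_*$. Next let $\lambda>1$ and $v=\ee_1-\ee_2$. Every point of the corresponding slice is within distance $O(W_n)$ of its projection onto the diagonal, and this projection lies in $\lambda T_n\Wu$. A centered square of side $2\lambda t_*T_n+O(W_n)$ thus contains the slice as well as a plate of side proportional to $T_n$. It decodes by Proposition~\ref{prop:slide}. Let $\lambda\downarrow1$.
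\end{proof}

\section{MacKay--Neal codes}\label{sec:mn}
Step 5 applies Theorem~\ref{thm:transfer} with $m=2$. Index the punctured and transmitted message types by $P$ and $T$, and give them the weights $r/(r+g)$ and $g/(r+g)$. The updates are
\[
 Q(x)=\bigl(x_P^{\cn(r-1)}\cn x_T^{\cn g},\ x_P^{\cn r}\cn x_T^{\cn(g-1)}\bigr),\qquad
 f(y)=\bigl(y_P^{\vn(\ell-1)},\ \ch\vn y_T^{\vn(g-1)}\bigr).
\]
By~\eqref{eq:calculus}, their primitives are
\[
 G(x)=\frac{rH(x_P)+gH(x_T)-H(x_P^{\cn r}\cn x_T^{\cn g})}{r+g},\qquad
 F(y)=\frac{\frac r\ell H(y_P^{\vn\ell})+H(\ch\vn y_T^{\vn g})}{r+g}.
\]
With $n=\max\{\ell,g\}$, Lemma~\ref{lem:products} shows that the system is admissible with
\begin{equation}\label{eq:mnkappa}
 \kappa=\frac{(n-1)(n-2)+(r+g-1)(r+g-2)}{12}.
\end{equation}
Our $U$ is the potential of~\cite{KasaiBEC,KasaiBMS} divided by $r+g$.

\begin{proof}[Proof of Theorem~\ref{thm:mn}]
On a BEC of capacity greater than $r/\ell$, zero is an isolated fixed point and every other fixed point has positive potential~\cite[Lemma 6.1 and Section 6.4]{KasaiBEC}. For $r=g=3$ and $\ell\geq4$, the same two statements hold on every BMS channel of capacity greater than $3/\ell$~\cite[Lemma 6.1 and Theorem 6.3]{KasaiBMS}. The latter result uses exact interval certificates for $\ell\leq32$. In both cases, compactness gives $\Delta>0$, and Theorem~\ref{thm:transfer} proves that the plate decodes.

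The finite-code assertion follows the selection argument of~\cite[Section 6.5]{KasaiBEC}. For a given graph, reveal all transmitted variables and run $t$ iterations. Let $X_t$ be the number of unrecovered punctured variables divided by the transmitted length. The projection-rank bound and Lemma 6.5 of that paper, neither of which involves the channel, show that the transmitted rate is at least
\[
 \frac r\ell-\frac{|\Pi_s|}{L^d-|\Pi_s|}-X_t.
\]
Choose $L$ so that the middle term is at most $\zeta/2$. Let $Y_t$ be the bit-error probability of the same graph on $\ch$ after $t$ iterations. Density evolution tends to zero for $\ch$, and hence for the perfect channel. Take first $t$ and then the section size large. The computation-tree approximation~\cite{RU2008}, whose graph estimates for this ensemble are given in the proof of~\cite[Lemma 6.4]{KasaiBEC}, yields $\E[X_t+Y_t]\leq\zeta/2$. Some graph has $X_t+Y_t\leq\zeta/2$, and it meets both requirements.
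\end{proof}

\section{Discussion}\label{sec:discussion}
For regular LDPC codes on any BMS channel, the length $\sqrt d\,W/\Delta$ governs local shortening near the threshold. A plate with this side is enough, and no other shape improves the order of the number of shortened positions. At a simply critical channel, the Wulff shape gives the exact critical radius, and its central slice has the same critical radius as the whole body.

Several questions remain. For hypercubes with $d\geq3$, and for the minimum cardinality, we obtain the order but not the leading constant. Theorem~\ref{thm:sharp} assumes $W\Delta\to\infty$ and uniqueness of the critical fixed point, and we have verified uniqueness only on the BEC. The lower bounds use convexity of the check primitive $G$, which fails for MN codes, so for those codes we prove only sufficiency. We do not claim that the width in~\eqref{eq:sufficient} is optimal, and our fixed-point arguments do not estimate the number of iterations.

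\end{document}
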